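\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\def\II{\mathbb{I}}
\def\RR{\mathbb{R}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\paren}[1]{\left(#1\right)}
\newcommand{\set}[1]{\left\{#1\right\}}

\title{A Short Proof of the Sharp Threshold\\ for Nonstationary Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sequences generated by $a_{n+1}=\sum_{j=1}^n p_n(j)a_j$, where the
probability weights obey $A(\log n)^{-\alpha}\le np_n(j)\le B(\log n)^{\beta}$.
Lepsveridze and Mossel proved that all such sequences converge if and only if
$\alpha+\beta/2\le1$. We give a short, self-contained proof of both directions,
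including the critical case. Convergence comes from evaluating the recursion at
extreme terms of the sequence. Non-convergence comes from explicit weights for
which the recursion is solved by a product.
\end{abstract}

\section{Introduction}

A sequence in which every term is an average of the earlier ones is bounded,
but it need not settle down. If the weights may shift their attention from one
part of the past to another, they can keep an oscillation alive forever.

Fix $k\ge2$ and an initialization $a_1,\ldots,a_k\in\RR^d$. Given probability
measures $p_n$ on $[n]=\set{1,\ldots,n}$, extend the sequence by
\begin{equation}\label{eq:recursion}
  a_{n+1}=\sum_{j=1}^n p_n(j)\,a_j\quad\text{for } n\ge k.
\end{equation}
We limit the departure from uniform averaging by a floor $f$ and a ceiling $c$:
\begin{equation}\label{eq:envelope}
  f(n)\le n\,p_n(j)\le c(n)\quad\text{for } n\ge k \text{ and } j\in[n].
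\end{equation}

\begin{question}
How fast may $f$ decay and $c$ grow before \eqref{eq:envelope} stops forcing
convergence?
\end{question}

For polylogarithmic envelopes, Lepsveridze and Mossel found the exact answer.

\begin{theorem}[{\cite[Theorem 1]{LM}}]\label{thm:main}
Let $f(n)=A(\log n)^{-\alpha}$ and $c(n)=B(\log n)^{\beta}$, where
$A,B,\alpha,\beta>0$.
\begin{itemize}
  \item[-] When $\alpha+\beta/2\le1$, every sequence satisfying
  \eqref{eq:recursion} and \eqref{eq:envelope} converges.
  \item[-] When $\alpha+\beta/2>1$, some initialization and some weights
  satisfying \eqref{eq:envelope} generate a sequence with no
  limit.\footnote{As in \cite{LM}, the length $k$ is chosen along with the
  initialization. The measures $p_n$ with $n<k$ play no role.}
\end{itemize}
\end{theorem}

The purpose of this note is a simpler proof of Theorem~\ref{thm:main}. It uses
two tools, each proved in a few lines, and no outside results. We do not revisit
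the separate theorem of \cite{LM} on weights of a fixed shape.

\subsection{Related Work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original
one. We first explain what is taken from it and what is different.

\paragraph{The original proof.}
The argument in \cite{LM} consists of six lemmas and four propositions. It
rewrites \eqref{eq:recursion} in terms of order statistics, develops majorization
and reverse majorization for the resulting extremal process, and bounds that
process for all future times through an auxiliary recurrence. It then builds
nested intervals by a case analysis along implicitly defined times.

Three ideas below come from that paper. Time should be cut into stages with
$\log n_T$ of order $T\log T$. Each stage gains $f/\sqrt c$, through a trade-off
between having many and having few high terms. A counterexample should alternate
between stages whose lengths grow by a factor of about $\sqrt c$. In addition,
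for zero-one initial data our Proposition~\ref{prop:max} is the bound obtained by
the first induction in the proof of \cite[Lemma 5]{LM}.

The simplification comes from examining the given sequence at its own extreme
terms. This removes the extremal process, both majorization lemmas, the auxiliary
recurrence and the case analysis, and it allows the stages to be fixed in
advance. The weights in our counterexample are also fixed in advance, with no
reference to the ordering of the terms.

\paragraph{Maximum principles and expectiles.}
Evaluating a mean value identity at a maximum is the classical proof of the
discrete maximum principle, and Proposition~\ref{prop:max} is a quantitative form
of it. The proposition bounds the maximum by an expectile, in the sense of Newey
and Powell \cite{NP}, of the earlier terms. Expectiles are known to be the
extreme means under weights with bounded ratios; see \cite{BKMR}. None of this
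theory is needed here.

\paragraph{Self-averaging sequences.}
Cator and Don \cite{CD} study non-convergence when $p_n$ concentrates near a fixed
fraction of $n$. The counterexample in \cite{LM} and the one below oscillate for
a similar reason: most of the weight skips the recent past.

\section{Reduction}

Convergence can be checked one coordinate at a time, and a real counterexample
can be multiplied by a nonzero vector, so we take $d=1$. All terms lie in the
convex hull of the initialization, so the sequence is bounded. Applying an affine
map to every term preserves \eqref{eq:recursion}.

Write $x^+\triangleq\max\set{x,0}$. The recursion says that
$\sum_j p_n(j)(a_{n+1}-a_j)=0$. Separating positive and negative parts gives
\begin{equation}\label{eq:balance}
  \sum_{j=1}^n p_n(j)\,(a_{n+1}-a_j)^+=\sum_{j=1}^n p_n(j)\,(a_j-a_{n+1})^+
  \quad\text{for } n\ge k.
\end{equation}

Throughout, $f(n)=A(\log n)^{-\alpha}$ and $c(n)=B(\log n)^\beta$ with $A,B>0$ and
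$\alpha,\beta\ge0$, so $f$ is non-increasing and $c$ is non-decreasing. Intervals
of indices consist of integers. For quantities depending on a stage $T$, we write
$X\lesssim Y$ if $X\le CY$ for all large $T$, with $C$ independent of $T$, and
$X\asymp Y$ if $X\lesssim Y\lesssim X$.

\section{Main Technical Tools}

The first tool is used for convergence. It says that the sequence can reach a
level $u$ only if the earlier terms have enough excess above $u$ to offset their
deficit below $u$.

\begin{prop}[Maximum principle]\label{prop:max}
Assume \eqref{eq:recursion} and \eqref{eq:envelope}. Let $k\le m<N$ and
$u\triangleq\max\set{a_{m+1},\ldots,a_N}$. Then
\begin{equation*}
  f(N)\sum_{j=1}^m(u-a_j)^+\le c(N)\sum_{j=1}^m(a_j-u)^+ .
\end{equation*}
\end{prop}

The second tool is used for non-convergence. It says that if all the weight above
the floor is spent on a value $y$, then a long block of new terms has mean close
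to $y$.

\begin{prop}\label{prop:copy}
Let $2\le m<N$ and $y,a_1,\ldots,a_m\in[0,1]$. Suppose that
\begin{equation*}
  a_{n+1}=f(n)\,\frac{a_1+\cdots+a_n}{n}+(1-f(n))\,y\quad\text{for } m\le n<N.
\end{equation*}
Then, with $\sigma\triangleq\sum_{n=m}^{N-1}f(n)/n$,
\begin{equation*}
  \abs{\frac{a_{m+1}+\cdots+a_N}{N-m}-y}\le\frac{m}{N-m}\paren{e^{\sigma}-1}.
\end{equation*}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
Choose $n\in[m,N)$ with $a_{n+1}=u$ and consider \eqref{eq:balance}. The summands
with $j>m$ vanish on the right and are nonnegative on the left. Discard them, and
use $f(N)\le np_n(j)\le c(N)$ in the others.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:copy}]
Let $s_n\triangleq\sum_{j=1}^n(a_j-y)$. The hypothesis reads
$s_{n+1}=(1+f(n)/n)\,s_n$, so
\begin{equation*}
  \sum_{j=m+1}^N(a_j-y)=s_N-s_m
  =s_m\paren{\prod_{n=m}^{N-1}\paren{1+\frac{f(n)}{n}}-1}.
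\end{equation*}
Here $\abs{s_m}\le m$, and the product lies between $1$ and $e^\sigma$.
\end{proof}

\section{Proof of the Main Theorem}

The two parts of Theorem~\ref{thm:main} follow from
Theorems~\ref{thm:convergence} and~\ref{thm:divergence}. We begin with
convergence, where, as in \cite[Theorem 3]{LM}, the exponents may vanish.

\begin{theorem}\label{thm:convergence}
If $\alpha,\beta\ge0$ and $\alpha+\beta/2\le1$, then every sequence satisfying
\eqref{eq:recursion} and \eqref{eq:envelope} converges.
\end{theorem}

The idea is to look at the moment when the sequence attains its minimum over a
block. If a fraction $q$ of the earlier terms is high, then the minimum has risen
by order $fq$, and the maximum is about to fall by order $f/(cq)$. The product of
these two gains does not depend on $q$, so one of them is at least of order
$f/\sqrt c$.

\begin{proof}
Suppose the sequence does not converge. After an affine map we have
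$\liminf a_n=-2$ and $\limsup a_n=2$. Implicit constants in this proof may depend
on the bounded sequence $\set{a_n}$. Let $n_T\triangleq(T!)^5$, and for $T\ge2$
define
\begin{equation*}
  I_T\triangleq(n_{T-1},n_T],\qquad
  L_T\triangleq\min_{j\in I_T}a_j,\qquad
  U_T\triangleq\max_{j\in I_T}a_j .
\end{equation*}
Set $f_T\triangleq f(n_{T+2})$ and $c_T\triangleq c(n_{T+2})$. We only consider
large $T$, for which $f_T\le1\le c_T$ because the weights sum to one. Since
$\log n_{T+2}\asymp T\log T$, the inequalities $\alpha+\beta\le2$ and
$\alpha+\beta/2\le1$ give
\begin{equation}\label{eq:scales}
  c_T\le\frac{c_T}{f_T}\lesssim T^3
  \qquad\text{and}\qquad
  \frac{f_T}{\sqrt{c_T}}\gtrsim\frac{1}{T\log T}.
\end{equation}

\medskip
\noindent\emph{The extremes have finite total variation.}
Apply Proposition~\ref{prop:max} with $m=n_T$ and $N=n_{T+1}$, so that
$u=U_{T+1}$. If $U_{T+1}>U_T$, then each $j\in I_T$ contributes at least
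$U_{T+1}-U_T$ to the left sum and nothing to the right sum. The other $n_{T-1}$
summands are bounded. Hence
\begin{equation*}
  (U_{T+1}-U_T)^+\lesssim\frac{c_T}{f_T}\cdot\frac{n_{T-1}}{\abs{I_T}}
  =\frac{c_T}{f_T}\cdot\frac{1}{T^5-1}\lesssim T^{-2}.
\end{equation*}
Since $\abs{x}=2x^+-x$ and $U_T$ is bounded, it follows that
$\sum_T\abs{U_{T+1}-U_T}<\infty$. The same argument for $\set{-a_n}$ treats $L_T$.
Thus $U_T$ and $L_T$ converge, necessarily to $2$ and $-2$, and the numbers
\begin{equation*}
  \Delta_T\triangleq
  T^{-2}+\abs{L_{T+1}-L_T}+\abs{U_{T+1}-U_T}+\abs{U_{T+2}-U_{T+1}}
\end{equation*}
have a finite sum.

\medskip
\noindent\emph{The extremes must keep moving.}
Take $T$ so large that $L_{T+1}\le-1$ and $U_{T+2}\ge1$. Choose
$m\in[n_T,n_{T+1})$ with $a_{m+1}=L_{T+1}$, and let $q$ be the fraction of
$a_1,\ldots,a_m$ that are positive. Call $a_j$ \emph{old} if $j\le n_{T-1}$. Old
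terms are rare: by \eqref{eq:scales},
\begin{equation}\label{eq:old}
  c_T\,\frac{n_{T-1}}{m}\le c_T\,T^{-5}\lesssim\Delta_T .
\end{equation}
Every other index $j\le m$ lies in $I_T\cup I_{T+1}$, so
\begin{equation}\label{eq:recent}
  L_{T+1}-\Delta_T\le a_j\le U_{T+2}+\Delta_T\quad\text{for } n_{T-1}<j\le m.
\end{equation}

First use \eqref{eq:balance} at $n=m$. Each positive term exceeds $a_{m+1}$ by at
least $1$, so the right side is at least $f_Tq$. On the left side, the old terms
contribute $O(\Delta_T)$ by \eqref{eq:old}. The remaining terms have total weight
at most one, so they contribute at most $\Delta_T$ by \eqref{eq:recent}. Therefore
\begin{equation}\label{eq:rise}
  f_T\,q\lesssim\Delta_T .
\end{equation}

Next use Proposition~\ref{prop:max} with the same $m$ and with $N=n_{T+2}$, so
that $u\ge U_{T+2}\ge1$. Each nonpositive term contributes at least $1$ to the
left sum and nothing to the right sum. By \eqref{eq:recent}, each positive term
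that is not old contributes at most $\Delta_T$ to the right sum. Dividing by $m$
and using \eqref{eq:old} for the old terms, we obtain
\begin{equation}\label{eq:fall}
  f_T\,(1-q)\lesssim c_T\,q\,\Delta_T+\Delta_T .
\end{equation}

Add \eqref{eq:rise} and \eqref{eq:fall}, divide by $f_T$, and bound $q$ by
\eqref{eq:rise}. This gives
\begin{equation*}
  1\lesssim\frac{\Delta_T}{f_T}+c_T\paren{\frac{\Delta_T}{f_T}}^2\le x_T+x_T^2,
  \qquad\text{where } x_T\triangleq\frac{\sqrt{c_T}\,\Delta_T}{f_T}.
\end{equation*}
Hence $x_T\gtrsim1$, and \eqref{eq:scales} yields $\Delta_T\gtrsim1/(T\log T)$.
This contradicts $\sum_T\Delta_T<\infty$.
\end{proof}

We turn to non-convergence. Each block will copy the mean of the block two places
before it, so that the even and odd blocks stay apart.

\begin{theorem}\label{thm:divergence}
If $\alpha,\beta>0$ and $\alpha+\beta/2>1$, then there are an initialization and
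weights satisfying \eqref{eq:envelope} for which the sequence
\eqref{eq:recursion} does not converge.
\end{theorem}

\begin{proof}
This time let $n_T\triangleq\lceil(T!)^{\beta/2}\rceil$ and
$I_T\triangleq(n_{T-1},n_T]$. Then
\begin{equation*}
  \frac{n_{T+1}}{n_T}\asymp T^{\beta/2},\qquad
  \abs{I_T}\asymp n_T,\qquad
  \log n_T\asymp T\log T .
\end{equation*}
Let $S$ be a large integer. Implicit constants in this proof depend only on
$A,B,\alpha,\beta$, and not on $S$. Take $k\triangleq n_S$, and initialize with
$a_j=0$ for $j\le n_{S-1}$ and $a_j=1$ for $j\in I_S$. For $T\ge S$ and
$n_T\le n<n_{T+1}$, define
\begin{equation*}
  p_n(j)\triangleq\frac{f(n)}{n}
  +(1-f(n))\,\frac{\II\set{j\in I_{T-1}}}{\abs{I_{T-1}}}
  \quad\text{for } j\in[n].
\end{equation*}
If $S$ is large, then $f(n)\le1$, so $p_n$ is a probability measure that respects
the floor. It also respects the ceiling for large $S$, because
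\begin{equation*}
  np_n(j)\le1+\frac{n_{T+1}}{\abs{I_{T-1}}}\lesssim T^\beta,
  \qquad\text{whereas}\qquad c(n)\gtrsim(T\log T)^\beta .
\end{equation*}

All terms lie in $[0,1]$. Let $y_T$ be their mean over $I_T$, so that $y_{S-1}=0$
and $y_S=1$. For $T\ge S$, Proposition~\ref{prop:copy} applies with $m=n_T$,
$N=n_{T+1}$ and $y=y_{T-1}$. Here
\begin{equation*}
  \sigma\le f(n_T)\paren{1+\log\frac{n_{T+1}}{n_T}}\lesssim T^{-\alpha}\log T .
\end{equation*}
This tends to zero, so $e^\sigma-1\lesssim\sigma$, and the proposition gives
\begin{equation*}
  \abs{y_{T+1}-y_{T-1}}\lesssim T^{-\alpha-\beta/2}\log T .
\end{equation*}
The right side is summable because $\alpha+\beta/2>1$. We may therefore choose $S$
so that $\sum_{T\ge S}\abs{y_{T+1}-y_{T-1}}\le1/3$. Then $y_{S+2i}\ge2/3$ and
$y_{S-1+2i}\le1/3$ for every $i\ge0$. The block means do not converge, and so
neither does $\set{a_n}$.
\end{proof}

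\end{document}
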